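# Dominating Sets for Planar Points in Convex Position: Faster Algorithms and Lower Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $P$ be a set of $n$ points in convex position in the plane, and let $G(P)$ be its unit-disk graph, with $m$ edges. We obtain the following results.

- A smallest dominating set of $G(P)$ can be found in $O(n\log n)$ time, which is optimal. The previous bound was $O(kn\log n)$, where $k$ is the solution size. For integer weights between $1$ and $M$, our algorithm takes $O(Mn\log n)$ time.
- For arbitrary positive weights, a minimum-weight dominating set can be found in $O(m+n\log n)=O(n^2)$ time. The previous bound was $O(n^3\log^2 n)$.
- Minimum-weight 5-clique on $N$ vertices reduces to the weighted problem on $O(N^3)$ points. A near-linear algorithm for general weights would therefore give a near-cubic algorithm for 5-clique.
- The discrete $k$-center problem on $P$ can be solved in $O(n\log^2 n)$ time for every $k$.
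- For disks of arbitrary radii centered at the points of $P$, the weighted problem can be solved in $O(n^3)$ time, down from $O(n^5\log^2 n)$.

## 1 Introduction

In the *unit-disk graph* $G(P)$ of a planar point set $P$, two points are adjacent when they are at most $1$ apart. A set $S\subseteq P$ is *dominating* if every point of $P$ is within distance $1$ of some point of $S$. Finding a smallest such set is NP-hard [7]. Tkachenko and Wang [10] showed that the problem becomes polynomial, even with weights, when $P$ is in convex position. We study how fast it can be solved in that setting.

### 1.1 Our results

**Unweighted dominating set.** The algorithm of [10] takes $O(kn\log n)$ time, which is $O(n^2\log n)$ for large solutions. We remove the factor $k$ (Theorem 2) and prove a matching $\Omega(n\log n)$ lower bound (Theorem 4). The algorithm stays near-linear for small integer weights.

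**Weighted dominating set.** The bounds of [10] are $O(n^3\log^2 n)$, and $O(kn^2\log^2 n)$ when at most $k$ points may be chosen. We improve them to $O(m+n\log n)$ and $O(k(n+m)+n\log n)$, respectively (Theorem 1).

**Hardness of general weights.** It is natural to hope for near-linear time with all weights. Theorem 5 gives evidence against this: an $O(n^{c})$ time algorithm with $c>1$ solves minimum-weight 5-clique in $O(N^{3c})$ time.

- An exponent $c<4/3$ would detect 5-cliques in $O(N^{4-\varepsilon})$ time. The matrix multiplication approach [8] does not achieve this even if the matrix multiplication exponent is $2$.
- A combinatorial algorithm with $c<5/3$ would refute the combinatorial clique hypothesis for 5-cliques.

The exponent $5$ for minimum-weight 5-clique was recently lowered slightly by algebraic methods [2], so we do not claim that $5/3$ is a barrier for all algorithms. We also do not determine the exact exponent for general weights: a gap remains between the $5/3$ of the reduction and the $2$ of our algorithm.

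**Discrete $k$-center.** The bound of [10] is $O(\min\{n^{4/3}\log n+kn\log^2 n,\ k^2n\log^2 n\})$. Theorem 2 leads to $O(n\log^2 n)$ (Theorem 3).

### 1.2 Related work

To our knowledge, the bounds of [10] are the best published ones for these problems. The same authors later allowed arbitrary radii [11], obtaining $O(k^2n\log^2 n)$ time without weights and $O(n^5\log^2 n)$ time with weights. Theorem 6 improves the latter bound. Weighted domination in circular-arc graphs is solvable in $O(n+m)$ time [6]. Our problem has the added difficulty that a disk can cover points on the opposite side of the hull.

### 1.3 Our approach

We build on the *ordering property* of [10]: the centers of an optimal solution can be ordered so that the points assigned to each prefix are contiguous on the hull. The algorithms of [10] try every center at every position of this order.

Our new ingredient is that the order can be taken to be almost sorted by one of twelve explicit *potential functions* on the hull, which do not depend on the solution. Consequently, the two ends of each prefix have nearly equal potential, which leaves only $O(n+m)$ prefixes to consider. In the unweighted case, each point needs to be tried at only $O(1)$ positions of the order.

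Our reduction combines two known ideas. Chan, He, and Yu [5] encode a triangle by a cycle of three covering constraints whose tightness is enforced by weights. Abboud and Dahlgaard [1] store a matrix in the distances of a grid, beneath a large bilinear term. We cancel the bilinear terms of three such grids by completing a square, which encodes two more clique vertices.

**Outline.** Section 2 fixes notation. Sections 3 and 4 treat dominating sets and the discrete $k$-center problem. Section 5 proves the lower bounds, and Section 6 considers arbitrary radii.

## 2 Preliminaries

We work in the real RAM model. Assume that $n\ge3$ and that every point of $P$ is a vertex of the convex hull $H$. List the points counterclockwise as $p_1,\dots,p_n$, with indices modulo $n$. Each point $p_i$ has a weight $w_i>0$. For $i\le j<i+n$, the *sublist* $P[i,j]$ is $\langle p_i,\dots,p_j\rangle$.

Let $D_p$ be the closed unit disk centered at $p$. For an index $h$, let $r_h<h+n$ be the largest index with $P[h,r_h]\subseteq D_{p_h}$, and let $\ell_h>h-n$ be the smallest index with $P[\ell_h,h]\subseteq D_{p_h}$. The following data structure gives all these indices in $O(n\log n)$ time.

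**Lemma 1** ([10, Lemma 7]). *After $O(n\log n)$ preprocessing time, given $p,q\in P$, one can find in $O(\log n)$ time the first point outside $D_p$ counterclockwise (or clockwise) from $q$, or report that there is none.*

A *chord* joins two points of $P$. Its two *sides* are the sublists strictly between its endpoints. The *turning* of a side is the sum of the exterior angles of $H$ at its points.

## 3 The dominating set problem

### 3.1 Structural properties

**Potentials.** We define one function $\tau:\partial H\to\mathbb R$ for each of the twelve directions that are multiples of $30^\circ$. Rotate the plane so that the chosen direction points left.

The *left wall* consists of the points of $\partial H$ that have an outer normal within $15^\circ$ of the leftward direction. It is a path of edges or a single vertex. The *right wall* is defined symmetrically. The *top chain* joins the upper ends of the two walls, and the *bottom chain* joins their lower ends. On both chains, put $\tau(q)=x(q)$. On a wall with upper end $u$ and lower end $v$, put

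$$
\tau(q)=\begin{cases}\max\{x(u)-|y(u)-y(q)|,\ x(v)-|y(v)-y(q)|\}&\text{on the left wall,}\\ \min\{x(u)+|y(u)-y(q)|,\ x(v)+|y(v)-y(q)|\}&\text{on the right wall.}\end{cases}
$$

**Observation 1.**

1. *The function $\tau$ is continuous, with its minimum on the left wall and its maximum on the right wall. Along both boundary paths from the minimum to the maximum, it increases at a rate between $1/4$ and $1$ per unit length.*
2. *In $O(n)$ time, $P$ can be partitioned into sublists, called cells, such that each cell is a clique of $G(P)$, and the points with potential in any interval of length $\lambda$ belong to $O(1+\lambda)$ cells.*
3. *On a sublist contained in a unit disk, $\tau$ varies by at most $2\pi$.*

*Proof.* On a wall, $|x(u)-x(v)|\le|y(u)-y(v)|$, so the definitions agree at $u$ and $v$. The rate is at least $\cos15^\circ$ on the walls and at least $\sin15^\circ>1/4$ on the chains. This proves (1).

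For (2), greedily split the points of each of the two paths into sublists on which $\tau$ varies by at most $1/4$. Each sublist spans a boundary length of at most $1$. On either path, the potentials of the first points of consecutive cells differ by more than $1/4$.

For (3), a convex polygon inside a unit disk has perimeter at most $2\pi$. ∎

**Assignments.** Let $S$ be an inclusion-minimal dominating set, whose points we call *centers*. By minimality, each center dominates a *private point* that no other center dominates.

An *assignment* is a partition of $P$ into *groups* $G_c$, $c\in S$, such that $c\in G_c\subseteq D_c$ and no two groups *cross*. Two groups cross if four points in cyclic order belong alternately to one and the other. Assigning every point to its nearest center, with ties broken by a fixed order, gives an assignment, since any two groups are then separated by a bisector.

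Each group splits into maximal sublists. The one containing the center is its *main* sublist, and the others are *secondary*. Fix an assignment with the fewest maximal sublists in total.

Lemmas 2 and 3, and the nesting in Lemma 4, adapt arguments from [10, Lemmas 2–4]. We give proofs because we need an explicit bound on the turning.

**Lemma 2.** *Let $\beta$ be a secondary sublist of a center $c$. Let $q$ and $q'$ be the centers whose groups contain the points just before and just after $\beta$. There is a point $z\in\beta$ such that:*

1. *$c,q,z,q'$ are distinct and in counterclockwise order, and $|zq|,|zq'|>1$;*
2. *both sides of the chord $cz$ have turning greater than $120^\circ$;*
3. *$\angle qcq'>90^\circ$.*

*Proof.* Since groups do not cross, $G_q$ lies between $c$ and $\beta$, and $G_{q'}$ lies between $\beta$ and $c$. Suppose that $\beta\subseteq D_q\cup D_{q'}$. The bisector of $q$ and $q'$ meets each boundary path from $q$ to $q'$ once. It therefore splits $\beta$ into a prefix inside $D_q$ and a suffix inside $D_{q'}$. Move these to $G_q$ and $G_{q'}$. This deletes one entry from the cyclic sequence of owners of maximal sublists, so it creates no crossing. That contradicts the choice of the assignment, and (1) follows.

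For (2), consider the side containing $G_q$; the other side is symmetric. It contains $q$, which is outside $D_z$, and a private point of $q$, which is outside $D_c$. Its turning equals the sum of the two angles that the chord makes with the first and last hull edges on this side. If this sum is at least $180^\circ$, we are done. Otherwise the lines of these edges meet at a point $o$, and the side lies in the triangle $czo$. The farthest point of a triangle from any point is a vertex. Since $|cz|\le1$, we get $|co|>1$ and $|zo|>1$. Thus $cz$ is the unique shortest edge of the triangle, the angle at $o$ is less than $60^\circ$, and the turning exceeds $120^\circ$.

For (3), the inequality $|zq|>|cz|$ gives $\angle qcz>\angle cqz$, and hence $\angle czq>180^\circ-2\angle qcz$. Adding the same inequality for $q'$ gives $180^\circ>\angle qzq'>360^\circ-2\angle qcq'$. ∎

**Lemma 3.** *Every center has at most one secondary sublist.*

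*Proof.* Suppose $c$ has secondary sublists $\beta_1,\beta_2$, in counterclockwise order from $c$. Let $q_1,q_1'$ and $q_2,q_2'$ be the corresponding centers of Lemma 2. The groups of $q_1'$ and $q_2$ both lie between $\beta_1$ and $\beta_2$. The former contains the first point of this range and the latter contains the last. Since distinct groups do not cross, $q_1'$ equals or precedes $q_2$. The angles $\angle q_1cq_1'$ and $\angle q_2cq_2'$ thus have disjoint interiors inside the angle of $H$ at $c$. This is impossible, because both exceed $90^\circ$. ∎

For each center $c$ with a secondary sublist, call the chord $cz$ of Lemma 2 its *neck*.

**Lemma 4.** *For one of the twelve potentials, every neck has one endpoint on the top chain and the other on the bottom chain. In particular, the potentials of its endpoints differ by at most $1$.*

*Proof.* Assume there is a neck. The necks are pairwise disjoint, so they cut $H$ into regions whose adjacency graph is a tree. Each leaf region contains a whole side of a neck, and these sides are disjoint. The exterior angles of $H$ sum to $360^\circ$, so by Lemma 2 there are only two leaves. Let $X$ and $Y$ be their sides. The tree is a path, so every neck separates $X$ from $Y$.

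The outer normals at the points of $X$ and of $Y$ form two arcs of directions with disjoint interiors, each longer than $120^\circ$. Shrink them to a common length $\alpha>120^\circ$ and write them as $[0,\alpha]$ and $[\phi,\phi+\alpha]$, where $\alpha\le\phi\le360^\circ-\alpha$. The first arc overlaps the antipode of the second in an arc of length

$$\alpha-|\phi-180^\circ|\ \ge\ 2\alpha-180^\circ\ >\ 60^\circ.$$

Hence some multiple of $30^\circ$, together with all directions within $15^\circ$ of it, lies in the interior of the overlap. For its potential, all vertices of the left wall are in $X$ and all vertices of the right wall are in $Y$. Every neck therefore separates the two walls. ∎

We can now prove the property on which both algorithms rest.

**Lemma 5** (The sorted ordering property). *There are a potential $\tau$ and an ordering $c_1,\dots,c_k$ of $S$ such that the following hold for all $t$, where $J_t=G_{c_1}\cup\dots\cup G_{c_t}$ and $J_0=\emptyset$.*

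1. *$J_t$ is a sublist, and $c_1$ has no secondary sublist. For $t\ge2$, $J_t$ arises from $J_{t-1}$ by attaching the main sublist of $c_t$ at one end and its secondary sublist, if any, at the other end.*
2. *$\tau(p)<\tau(c_t)+9$ for all $p\in J_t$, and $\tau(p)>\tau(c_t)-9$ for all $p\in P\setminus J_{t-1}$.*

*Proof.* Take $\tau$ from Lemma 4. Let $d_1,\dots,d_\rho$ be the centers that have necks, with the necks ordered from left to right. Let $S_0,\dots,S_\rho$ be the sets of remaining centers in the successive regions cut out by the necks. Use the order

$$S_0,\ d_1,\ S_1,\ d_2,\ \dots,\ d_\rho,\ S_\rho,$$

with each $S_h$ sorted by $\tau$.

The group of each center in $S_h$ is a single sublist containing that center. If $\rho=0$, then (1) follows from Observation 1(1). Otherwise we consider the regions in turn.

- The groups of $S_0$ partition the sublist lying on the left between the two sublists of $d_1$. Along it, $\tau$ decreases and then increases (either part may be empty). The sorted order therefore grows one contiguous sublist.
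- For $0<h<\rho$, the groups of $S_h$ partition two possibly empty sublists, one on each chain, that connect the sublists of $d_h$ to those of $d_{h+1}$. On both, $\tau$ increases away from the neck of $d_h$.
- The groups of $S_\rho$ partition the remaining sublist, along which $\tau$ increases and then decreases. The sorted order consumes it from its two ends.

This proves (1).

Next, if $c$ precedes $c'$, then $\tau(c)\le\tau(c')+1$. This is clear within one set $S_h$. Otherwise, some neck has $c$ on it or to its left, and $c'$ on it or to its right. Then $\tau(c)$ is at most the larger potential of the neck's endpoints, and $\tau(c')$ is at least the smaller one, so Lemma 4 applies.

Finally, by Observation 1(3) and Lemma 4, every $p\in G_c$ satisfies $|\tau(p)-\tau(c)|\le2\pi+1$. Since $2\pi+2<9$, (2) follows. ∎

Both algorithms below are run once for each of the twelve potentials, and the best answer is returned. Every answer is a valid dominating set, so optimality needs to be proved only for the potential of Lemma 5.

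### 3.2 The weighted dominating set problem

#### 3.2.1 Algorithm description and correctness

Call $P[i,j]$ *synchronous* if the hull edges $p_{i-1}p_i$ and $p_jp_{j+1}$ contain two points, one on each edge, whose potentials differ by at most $18$. We regard the $n$ sublists $P[i,i+n-1]$ as distinct. All of them are synchronous.

**Lemma 6.** *There are $O(n+m)$ synchronous sublists. For fixed $i$, the indices $j$ with $P[i,j]$ synchronous form $O(1)$ intervals, and likewise for fixed $j$. In Lemma 5, every nonempty sublist $J$ with $J_{t-1}\subseteq J\subseteq J_t$ is synchronous.*

*Proof.* The preimage of an interval under $\tau$ consists of at most two boundary paths. This gives the claim about intervals.

For the count, the $O(1)$ edges containing an extremum of $\tau$ contribute $O(n)$ pairs of edges. In any other synchronous pair, one edge has an endpoint $p$ such that $\tau(p)$ is within $18$ of a value of $\tau$ on the other edge. For fixed $p$, the number of such other edges is at most two more than the number of $q\in P$ with $|\tau(p)-\tau(q)|\le18$. By Observation 1(2), for each cell $K$ only $O(1)$ cells $K'$ contain a point within potential $18$ of a point of $K$. Using $2|K||K'|\le|K|^2+|K'|^2$, the number of pairs $(p,q)$ is $O(\sum_K|K|^2)$. This is $O(n+m)$, since cells are disjoint cliques.

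For the last claim, assume $J\ne P$. Each of the two edges bounding $J$ joins a point of $J_t$ to a point outside $J_{t-1}$. By Lemma 5(2) and continuity, each contains a point with potential within $9$ of $\tau(c_t)$. ∎

For every synchronous $P[i,j]$ we compute three values $F(i,j)$, $R(i,j)$, and $L(i,j)$. All other entries are $\infty$. Each finite value will be an upper bound on the weight of some set dominating $P[i,j]$. That set contains $p_j$ in the case of $R$, and $p_i$ in the case of $L$.

Set $R(i,i)=L(i,i)=w_i$. For $i<j$, let

$$
\begin{aligned}
R(i,j)&=\min\Big\{\,w_j+\min_{\max\{i,\,\ell_j-1\}\le h<j}F(i,h),\ \ R(i+1,j)\Big\},\\
L(i,j)&=\min\Big\{\,w_i+\min_{i<h\le\min\{j,\,r_i+1\}}F(h,j),\ \ L(i,j-1)\Big\},
\end{aligned}
$$

where the last term in each line is allowed only if $|p_ip_j|\le1$. For $i\le j$, let

$$
F(i,j)=\min\Big\{\min_{i\le h\le j,\ r_h\ge j}R(i,h),\ \ \min_{i\le h\le j,\ \ell_h\le i}L(h,j)\Big\}.
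$$

We evaluate the entries in order of increasing $j-i$, computing $F$ last for each pair. The algorithm returns $\min_iF(i,i+n-1)$, and finds a corresponding set by backtracking.

**Lemma 7.** *For the potential that Lemma 5 gives for an optimal solution, the algorithm returns the minimum weight of a dominating set.*

*Proof.* In each recurrence, the newly included points lie in the disk of a point whose weight has been counted. By induction, the values have the meaning stated above.

Conversely, an optimal solution is inclusion-minimal. Let $W_t$ be the total weight of $c_1,\dots,c_t$. We show by induction that $F$ is at most $W_t$ on $J_t$. By Lemma 6, all entries used below are synchronous. Write $c_t=p_h$ and $J_t=P[i',j']$.

For $t=1$, we have $F(i',j')\le R(i',h)\le R(h,h)=w_h$.

For $t\ge2$, write $J_{t-1}=P[i,j]$. By symmetry, assume that the main sublist of $c_t$ is $P[j+1,j']$. Then $\ell_h\le j+1$ and $r_h\ge j'$. The points $p_{i'},\dots,p_{i-1}$, if any, form the secondary sublist and lie in $D_{p_h}$. Hence

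$$F(i',j')\le R(i',h)\le R(i,h)\le w_h+F(i,j)\le W_t.$$

Taking $t=k$ proves the lemma. ∎

#### 3.2.2 Algorithm implementation

**Lemma 8.** *After $O(n\log n)$ preprocessing time, all entries can be computed in $O(n+m)$ time.*

*Proof.* We find the intervals of Lemma 6 by binary search and bucket sort the synchronous sublists by length. It remains to evaluate the inner minima in amortized constant time. We treat the two in which $i$ is fixed; the other two are symmetric.

For fixed $i$, the indices $j$ are processed in increasing order. Split the $O(1)$ intervals of synchronous indices $j$ at cell boundaries into *pieces*. Every piece is a clique. By Observation 1, a sublist inside a unit disk meets $O(1)$ pieces.

For the minimum of $F(i,h)$, every earlier index $h$ in the current piece qualifies. The other qualifying indices form suffixes of $O(1)$ earlier pieces. We keep a running minimum for the current piece and compute the suffix minima of each piece when it is finished.

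For the minimum of $R(i,h)$, every index $h\le j$ in the current piece again qualifies, so a running minimum handles these. Any other qualifying $h$ lies in one of the $O(1)$ preceding pieces, and it qualifies for a prefix of the current piece. On entering a piece, we scan those preceding pieces. We record each $R(i,h)$ at the last position of its prefix, keeping the smallest value per position, and then take suffix minima.

Every piece is scanned $O(1)$ times, so the total time is linear in the number of entries. ∎

#### 3.2.3 Putting it all together

To allow at most $k$ centers, give each table an extra index that counts the weights $w_h$ added so far. A lightest dominating set of size at most $k$ is also inclusion-minimal, so the same proofs apply.

**Theorem 1.** *For $n$ points in convex position with positive weights, a minimum-weight dominating set of $G(P)$ can be computed in $O(m+n\log n)$ time. Given $k$, one can compute a minimum-weight dominating set of size at most $k$, or report that none exists, in $O(k(n+m)+n\log n)$ time.*

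### 3.3 The unweighted case and small integer weights

Now let all weights be integers between $1$ and $M$. The unweighted case is $M=1$. We use the greedy extension step of [10], but apply it to each point in only $O(M)$ iterations.

#### 3.3.1 Algorithm description and correctness

For $b=1,2,\dots$ we build a collection $\mathcal L_b$ of sublists, each dominated by a set of weight at most $b$. Any index range of length at least $n$ is stored as $P$. Initially, we put $P[\ell_h,r_h]$ into $\mathcal L_{w_h}$ for every $h$.

For a sublist $I$, let $\mu(I)$ be the smallest potential of a point of $P\setminus I$. Define

$$\Phi_b=\max\{\mu(I): I\in\{\emptyset\}\cup\mathcal L_1\cup\dots\cup\mathcal L_b\}.$$

Let $\kappa$ be a constant bounding the number of cells that have a point with potential in any given interval of length $18$. For $p\in P$, let $b_p$ be the first $b\ge0$ with $\Phi_b>\tau(p)-9$. The point $p$ is *active* in iterations $b_p,\dots,b_p+\kappa M$.

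In iteration $b\ge1$, if $P\in\mathcal L_b$, we stop and recover a dominating set from back pointers. Otherwise we compute $\Phi_b$. Then, for every active point $p_h$ with $P\not\subseteq D_{p_h}$, we perform the following step and its mirror image.

> Among the sublists of $\mathcal L_b$ that contain $p_{\ell_h-1}$, if there are any, choose one that extends farthest clockwise from this point, say to $p_e$ with $e\le\ell_h-1$. Find the smallest $e'\le e$ such that $p_{e'},\dots,p_{e-1}\in D_{p_h}$. Add $P[e',r_h]$ to $\mathcal L_{b+w_h}$.

The new sublist is dominated by $p_h$ together with the set for the chosen sublist. We abandon the current potential if the algorithm has not stopped after $Mn$ iterations.

**Lemma 9.** *Let $W^*$ be the optimal weight. For the potential that Lemma 5 gives for an optimal solution, the algorithm stops by iteration $W^*$.*

*Proof.* Let $W_t$ be the total weight of $c_1,\dots,c_t$. We show by induction that if iteration $W_t$ is reached, then some sublist of $\mathcal L_{W_t}$ contains $J_t$. The case $t=k$ proves the lemma. The case $t=1$ holds by the initialization. For $t\ge2$, put $b=W_{t-1}$ and $p=p_h=c_t$.

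*The point $p$ is active in iteration $b$.* Some sublist of $\mathcal L_b$ contains $J_{t-1}$. Lemma 5(2) then gives $\Phi_b>\tau(p)-9$, so $b_p\le b$.

For the other inequality, we assemble a dominating set from three parts.

- By the definition of $b_p$, a set of weight at most $b_p$ dominates all points with potential at most $\tau(p)-9$.
- The centers $c_t,\dots,c_k$ have total weight $W^*-b$ and dominate $P\setminus J_{t-1}$. By Lemma 5(2), this includes all points with potential at least $\tau(p)+9$.
- The remaining points belong to at most $\kappa$ cells, and one point from each of these cells dominates them.

Therefore $W^*\le b_p+(W^*-b)+\kappa M$, that is, $b\le b_p+\kappa M$.

*The step for $p$ covers $J_t$.* Write $J_{t-1}=P[i,j]$ and $J_t=P[i',j']$. By symmetry, assume that the main sublist of $p$ is $P[j+1,j']$. This sublist lies in $D_p$, whereas $J_{t-1}$ contains a private point of $c_1$, which is outside $D_p$. Thus $i\le\ell_h-1\le j$.

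The sublist of $\mathcal L_b$ containing $J_{t-1}$ is therefore a candidate in the step, so $e\le i$. Since $p_{i'},\dots,p_{i-1}\in D_p$, we get $e'\le i'$. Also $r_h\ge j'$. Hence the sublist added to $\mathcal L_{b+w_h}=\mathcal L_{W_t}$ contains $J_t$. ∎

#### 3.3.2 Algorithm implementation

Each point is active in $O(M)$ iterations and creates at most two sublists in each. So there are $O(Mn)$ steps and sublists in total, and $|\mathcal L_b|=O(n)$ for every $b$.

At the start of iteration $b$, represent the sublists of $\mathcal L_b$ as integer intervals, with $O(1)$ copies shifted by multiples of $n$. Sort them by right endpoint and compute suffix minima of their left endpoints. One binary search then finds $e$, and Lemma 1 finds $e'$. The mirrored step is handled symmetrically.

Each value $\mu(I)$ is a range minimum, computable in $O(\log n)$ time. Points become active in order of potential and expire in the same order, so a queue maintains the active set. Thus every step and every sublist costs $O(\log n)$ time.

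#### 3.3.3 Putting it all together

**Theorem 2.** *For $n$ points in convex position, a smallest dominating set of $G(P)$ can be computed in $O(n\log n)$ time. If the points have integer weights between $1$ and $M$, a minimum-weight dominating set can be computed in $O(Mn\log n)$ time.*

## 4 The discrete $k$-center problem

Given $k<n$, we seek the smallest radius $r^*$ such that $k$ disks of that radius, centered at points of $P$, cover $P$. The value $r^*$ is an interpoint distance. After scaling, Theorem 2 decides whether $r\ge r^*$ in $O(n\log n)$ time.

To search the distances, we use a divide-and-conquer in the spirit of Brass and Pach's proof of the $O(n\log n)$ bound on repeated distances in a convex polygon [4].

**Lemma 10.** *In $O(n\log n)$ time, one can implicitly construct $O(n\log n)$ sorted lists of interpoint distances, with constant-time access to each entry, that together contain all interpoint distances.*

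*Proof.* Choose an outer normal $\nu(p)$ in the interior of the normal cone of each $p\in P$. Consider a subset $P'$, given in cyclic order, and any orthogonal coordinate frame. Assign each $p\in P'$ to a closed quadrant containing $\nu(p)$. We first cover all pairs in equal or adjacent quadrants by $O(|P'|)$ lists.

The points of one quadrant lie on a chain that is monotone in both coordinates. So the distances from any of them to its successors on the chain are sorted.

For two adjacent quadrants, we may assume that they are the upper-left one, with point set $A$, and the lower-left one, with point set $B$. Then $A$ lies above $B$, and from left to right $A$ rises while $B$ falls. For $a\in A$, the distances to the points $q\in B$ with $x(q)\ge x(a)$ are therefore sorted from left to right. The same holds with $A$ and $B$ exchanged. These lists cover all pairs in $A\times B$, and a merge finds their starting positions in linear time.

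Apply this construction to $P$ in the original frame. Next, sort $P$ by the angle of $\nu(p)$ modulo $90^\circ$ and split it into two halves. Rotate the frame by the median angle, so that the quadrant number drops by one for the first half and is unchanged for the second. Two points from different halves that were in opposite quadrants are now in adjacent quadrants. Apply the construction in the rotated frame, and recurse on both halves. Each of the $O(\log n)$ levels takes $O(n)$ time and creates $O(n)$ lists. ∎

We search these lists by the standard weighted-median method (see [9]). Take the middle entry of each remaining list, weighted by the list's remaining length, and test the weighted median of these entries. Record it if it is feasible. In either case, at least a quarter of the remaining entries can be discarded. After $O(\log n)$ rounds, each taking $O(n\log n)$ time, the smallest recorded value is $r^*$.

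**Theorem 3.** *For $n$ points in convex position and any $k$, the discrete $k$-center problem can be solved in $O(n\log^2 n)$ time.*

## 5 Lower bounds

### 5.1 The unweighted case

**Theorem 4.** *In the algebraic computation tree model, computing the domination number of $G(P)$ for $n$ points in convex position, given in arbitrary order, requires $\Omega(n\log n)$ time.*

*Proof.* Given distinct positive reals $x_1,\dots,x_n$, take the points $(x_i,x_i^2)$. The domination number is $n$ exactly when all pairwise distances exceed $1$. Consider a tree that checks positivity and then decides this property, correctly on all inputs with distinct coordinates.

The tree accepts all $n!$ permutations of $(2,4,\dots,2n)$. On any continuous path of positive inputs between two of them, some two coordinates eventually coincide. Shortly before this first happens, the coordinates are distinct and two points are less than $1$ apart, so the tree rejects. The accepted set thus has at least $n!$ connected components. Ben-Or's theorem [3] says that a set with $C$ components in $\mathbb R^n$ requires depth $\Omega(\log C-n)$, which proves the claim. ∎

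### 5.2 The weighted case

Write $[a]=\{1,\dots,a\}$. We are given a complete graph on $[N]$, with $N$ large and with nonnegative integer edge weights $\omega(u,v)\le N^{O(1)}$. The goal is the minimum weight of a 5-clique. Detecting a 5-clique is the special case with weight $0$ on edges and weight $1$ on non-edges. Set $Q=2N$ and $W=2QN$.

A *ring instance* is a cyclic sequence of *layers*. Three layers are *corners*, indexed modulo $3$. Between corners $i-1$ and $i$ lies *track* $i$, which consists of $Q+1$ layers. Each layer is a set of weighted *items*, and each item has a left label and a right label in $[W]$. In a track, the two labels of an item are equal.

A *selection* picks one item from each layer, so that the right label of each picked item is at least the left label of the next picked item.

**Lemma 11.** *In $O(N^3)$ time, one can build a ring instance with $O(N^3)$ items and polynomially bounded integer weights, such that the weight of its lightest selection determines the minimum weight of a 5-clique.*

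*Proof.* Let $B=1+10\max\omega$, and put $\omega(u,u)=B$. Set $Z=Q+1$ and $\Lambda=8BQ$. The five clique vertices will be $u_1,u_2,u_3,x_1,x_2$. An auxiliary variable $x_3$ will satisfy $x_1+x_2+x_3=Z$.

For $u\in[N]$ and $x,y\in[Q]$, define $C_i(u,x,y)$ as follows. Solve the equations $x_{i-1}=x$, $x_i=y$, and $x_1+x_2+x_3=Z$, with indices modulo $3$. If $x_1,x_2\in[N]$, let

$$C_i(u,x,y)=\omega(u,x_1)+\omega(u,x_2),$$

and add $\omega(x_1,x_2)$ when $i=1$. Otherwise let $C_i(u,x,y)=B$. Also put $C_i(u,x,0)=0$. All these values lie in $[0,3B]$.

*Items.* Split $[W]$ into $N$ blocks. Block $u$ consists of the *low* labels $\mathrm{lo}(u,y)=2Q(u-1)+y$ and the *high* labels $\mathrm{hi}(u,x)=2Qu+1-x$, for $x,y\in[Q]$. The items are the following.

- Layer $t\in[Q]$ of track $i$ has an item for every label $\mathrm{hi}(u,x)$, of weight $\Lambda x+C_i(u,x,t)-C_i(u,x,t-1)$.
- Layer $t\in[Q+1]$ of track $i$ has an item of weight $0$ for every label $\mathrm{lo}(u,y)$ with $y<t$.
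- Each corner has an item for every $(u,u',x)\in[N]^2\times[Q]$. Its left label is $\mathrm{lo}(u,x)$, its right label is $\mathrm{hi}(u',x)$, and its weight is $\omega(u,u')+\Lambda(x^2/2-Zx)$.

*The cost of a track.* Consider a nonincreasing label sequence through track $i$ from $\mathrm{hi}(u,x)$ to $\mathrm{lo}(u,y)$. It stays in block $u$. Its low labels are at least $\mathrm{lo}(u,y)$, so none occurs in the first $y$ layers. Its high labels are of the form $\mathrm{hi}(u,x')$ with $x'\ge x$.

Using $\mathrm{hi}(u,x)$ in exactly the first $y$ layers, and $\mathrm{lo}(u,y)$ afterwards, costs

$$\Lambda xy+C_i(u,x,y).$$

Any other choice of high items costs at least $\Lambda(xy+1)-3BQ$, which is larger. So the displayed value is the minimum.

*Tight selections.* Call a selection *tight* if the six label inequalities at the corners are equalities and each track begins and ends in the same block. In a tight selection, the item at corner $i$ has the form $(u_i,u_{i+1},x_i)$. Track $i$ then runs from $\mathrm{hi}(u_i,x_{i-1})$ to $\mathrm{lo}(u_i,x_i)$. Every choice of $u_i\in[N]$ and $x_i\in[Q]$ is possible, and its least cost is

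$$
\sum_{i=1}^3\big(\omega(u_i,u_{i+1})+C_i(u_i,x_{i-1},x_i)\big)+\frac\Lambda2\,(x_1+x_2+x_3-Z)^2-\frac{\Lambda Z^2}{2}.
$$

Ignore the last term, which is constant. If $x_1+x_2+x_3=Z$ and $u_1,u_2,u_3,x_1,x_2$ are distinct elements of $[N]$, the remaining expression is the weight of their clique, which is less than $B$. In every other case it is at least $B$. Every 5-clique is represented, because $Z-x_1-x_2\in[Q]$ for $x_1,x_2\in[N]$.

*Enforcing tightness.* In any selection, the six label differences at the corners and the three block differences along the tracks are nonnegative integers. They all vanish exactly when the selection is tight. Each is a difference of two numbers, each depending on a single picked item. By changing item weights, we can therefore add $\Gamma$ times their sum to the weight of every selection. For a sufficiently large $\Gamma=N^{O(1)}$, the lightest selection is tight. ∎

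**Lemma 12.** *The ring instance of Lemma 11 can be converted, in $O(N^3\operatorname{polylog}N)$ time, into a weighted dominating set instance on $n=\Theta(N^3)$ points in convex position. The coordinates are $O(\log n)$-bit rationals and the weights are positive integers of size $n^{O(1)}$.*

*Proof.* We use one point for each item. Between every two consecutive layers we also place $W+2$ *clients*, numbered $0,\dots,W+1$. Let $n$ be the total number of points.

*Placement.* Replace each side of an equilateral triangle by an outward circular arc with central angle $10^\circ$. The resulting region $K$ is strictly convex and has an angle of $70^\circ$ at each corner. Scale $K$ so that each arc is spanned by $E=2Q+4$ consecutive chords of length $1$.

Parametrize arc $i$ as $\gamma_i(s)$, $0\le s\le E$, proportionally to length and with $\gamma_i(E)=\gamma_{i+1}(0)$. Two points of one arc are then within distance $1$ exactly when their parameters differ by at most $1$. Put

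$$\sigma_1=n^{-4},\qquad\sigma_2=n^{-12},\qquad\sigma_3=n^{-28}.$$

Place the item with label $j$ in layer $t$ of track $i$ at $\gamma_i(2t+j\sigma_i)$. For $t=0,\dots,Q+1$, place client $j$ of one cluster at $\gamma_i(2t+1+(j-\frac12)\sigma_i)$.

Number the items of corner $i$ by $g=1,2,\dots$, so that $g\le n$. Suppose item $g$ has left label $\ell$ and right label $r$. Obtain $(\ell',r')$ by adding $g/(4n)$ to $\ell$ if $\sigma_i>\sigma_{i+1}$, and to $r$ otherwise. Place the item at the point near $\gamma_i(E)$ that is at distance exactly $1$ from both

$$\gamma_i(E-1+\ell'\sigma_i)\qquad\text{and}\qquad\gamma_{i+1}(1+r'\sigma_{i+1}).$$

The two unit circles cross at an angle close to $70^\circ$. Hence this point exists and is within $O(n^{-3})$ of the corner of $K$. It also depends on the two arc parameters in a bi-Lipschitz way, with absolute constants.

*Adjacency.* We claim that an item with labels $(\ell,r)$ dominates exactly the following clients:

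- the clients $j>\ell$ of the preceding cluster;
- the clients $j\le r$ of the following cluster.

Within these two clusters, the claim follows from the parametrization for track items. For a corner item, it holds because the distance to $\gamma_i(s)$ is strictly monotone near $s=E-1$, and the distance to $\gamma_{i+1}(s)$ is strictly monotone near $s=1$.

All other clients are at distance greater than $1.5$ from the item. This is clear for corner items, and for clients on the same arc as a track item. For a track item and a client on different arcs, the item is at distance at least $1.9$ from the corner shared by the arcs. The angle between the two points at that corner is at least $60^\circ$, so their distance is at least $1.9\sin60^\circ>1.5$.

Finally, the items of one layer form a clique.

*Convex position.* Consider a track item or a client. The tangent to $K$ at this point is at distance $\Omega(1/N)$ from all three corners. It therefore has all other points strictly on its inner side, including the corner items.

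Now let $q$ be an item at a corner $v$ of $K$. Let $\sigma>\sigma'$ be the scales of the two incident arcs, so that $\sigma'\le\sigma^2/n^4$. Let $o$ be the point at distance $1$ from $v$ on the arc with scale $\sigma'$. All items of this corner are at distance $1\pm O(n\sigma')$ from $o$, and any two of them are $\Omega(\sigma/n)$ apart. For another item $q'$ of this corner,

$$2\,(q-q')\cdot(q-o)=|qq'|^2+|qo|^2-|q'o|^2\ \ge\ \Omega(\sigma^2/n^2)-O(\sigma^2/n^3)>0.$$

Every remaining point $z$ is at distance at least $1/2$ from $v$ and satisfies $\angle zvo\le71^\circ$. Hence $(q-z)\cdot(q-o)>0$ as well. Thus $q$ is the unique extreme point in direction $q-o$.

All the strict inequalities used for adjacency and convexity have slack $n^{-O(1)}$. So $O(\log n)$-bit approximations of the coordinates suffice, and each can be computed in polylogarithmic time.

*Weights.* Add the same large constant to every item weight. Choose it so that all weights are positive, and so that any set with more items than there are layers is heavier than every selection. Give each client a weight larger than that of every selection.

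In a dominating set without clients, client $0$ of each cluster forces an item from the preceding layer. A set with exactly one item per layer dominates all items. It dominates a cluster exactly when the label inequality across that cluster holds. Since selections exist, the minimum-weight dominating sets are exactly the lightest selections. ∎

Lemmas 11 and 12 give the following result.

**Theorem 5.** *Suppose a minimum-weight dominating set of $G(P)$ can be computed in time $T(n)$ for $n$ points in convex position with $O(\log n)$-bit coordinates and weights. Then minimum-weight 5-clique on $N$ vertices, with polynomially bounded integer weights, can be solved in time $T(O(N^3))+O(N^3\operatorname{polylog}N)$.*

## 6 Disks of arbitrary radii

Suppose now that each point of $P$ is the center of a disk of its own radius, and that a point dominates another when their disks intersect. By [11, Lemma 1], an optimal solution $S$ admits a partition of $P$ into groups, one per center, such that each group contains its center, is dominated by it, and does not cross any other group.

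For $1\le i\le j\le n$, define

$$
\begin{aligned}
F(i,j)&=\min_{i\le h\le j}\big(w_h+A^-(h,i)+A^+(h,j)\big),\\
A^+(h,j)&=\min\Big\{\min_{h\le g<j}\big(A^+(h,g)+F(g+1,j)\big),\ \ A^+(h,j-1)\Big\}\qquad(j>h).
\end{aligned}
$$

Here $A^+(h,h)=0$, and the term $A^+(h,j-1)$ is allowed only if $p_h$ dominates $p_j$. The table $A^-$ is the mirror image of $A^+$. By induction, $F(i,j)$ is an upper bound on the weight of some set dominating $P[i,j]$.

Conversely, suppose that $P[i,j]$ is a union of groups, and let $p_h$ be the center of the group containing $p_i$. Since groups do not cross, deleting this group leaves sublists that are again unions of groups. The tables $A^-$ and $A^+$ pass over the deleted points at no cost and pay $F$ for each remaining sublist. By induction, $F(i,j)$ is at most the total weight of the centers in $P[i,j]$. Hence $F(1,n)$ is the optimal weight. There are $O(n^2)$ entries, and each takes $O(n)$ time.

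**Theorem 6.** *A minimum-weight dominating set in the intersection graph of $n$ disks whose centers are in convex position can be computed in $O(n^3)$ time.*
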